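\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\title[Groups of Morley rank $5$, $6$, and $7$]{Simple groups of Morley rank $5$, $6$, and $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{algconj}{Algebraicity Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{setup}{Setup}

\newcommand{\cibo}{\textbf{CiBo}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\pssl}{(P)SL}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\ssl}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\acl}{acl}
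\DeclareMathOperator{\stp}{stp}

\begin{document}
\begin{abstract}
We prove that every proper definable subgroup of a simple group of Morley rank $5$ is abelian of rank at most $1$, sharpening a theorem of Deloro and Wiscons. We also go two ranks further: a simple group of Morley rank $6$ is either $\psl_2$ or bad, and a simple group of Morley rank $7$ has no involutions.
\end{abstract}

\maketitle

Morley rank is an abstract dimension on definable sets, which for algebraic groups over algebraically closed fields is the dimension of algebraic geometry. Cherlin and Zilber proposed that, for simple groups, the dimension alone should be enough to recover the geometry.

\begin{algconj}
Every infinite simple group of finite Morley rank is an algebraic group over some algebraically closed field.
\end{algconj}

The conjecture holds up to rank $3$, by Cherlin \cite{Ch79} and Fr\'econ \cite{Fr18}; see \cite{Te26} for a recent survey. In the next two ranks, a simple group is known to be \emph{bad}, by which we mean that its proper definable connected subgroups are all nilpotent. Wiscons \cite{Wi16} showed that in rank $4$ these subgroups have rank at most $1$. Deloro and Wiscons \cite{DeWi18} showed that in rank $5$ they have rank at most $2$.

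Wagner's extension of Fr\'econ's theorem \cite{Wa17,PoWa16} excludes \emph{abelian} subgroups of rank $2$ in rank $5$. It does not reach the nonabelian ones, in which generic centralisers have rank only $1$. Beyond rank $5$, groups with involutions become a problem again. Among the candidates are the configurations \cibo$_1$, \cibo$_2$, and \cibo$_3$ of Deloro and Jaligot \cite{DeJa16}. The second of these, studied in \cite{DeWi20}, is absent from rank $5$ for a purely arithmetical reason. We remove the nonabelian subgroups from rank $5$, and the nonalgebraic groups with involutions from ranks $6$ and $7$.

\begin{theorem*}
Let $G$ be a simple group of Morley rank $n$.
\begin{enumerate}
\item If $n=5$, then every proper definable subgroup of $G$ is abelian of rank at most $1$.
\item If $n=6$, then either $G\cong\psl_2(K)$ for an algebraically closed field $K$ of rank $2$, or $G$ is bad and its proper definable subgroups have rank at most $2$.
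\item If $n=7$, then $G$ has no involutions, and its proper definable connected subgroups are soluble of rank at most $3$.
\end{enumerate}
\end{theorem*}

Since bad groups have no involutions, the theorem and the earlier results give the following.

\begin{corollary*}
An infinite simple group of Morley rank at most $7$ that contains an involution is isomorphic to $\psl_2(K)$ for some algebraically closed field $K$.
\end{corollary*}

We do not prove that simple groups of rank $5$ fail to exist; Section~\ref{s:reflections} describes what is left.

Our proofs owe much to Fr\'econ. He multiplies $x$ and $y$ by elements of each other's centralisers, which does not change $[x,y]$, and thereby builds a ``plane''. We use this idea repeatedly, together with the treatment of planes by reflections due to Poizat and Wagner \cite{PoWa16,Wa17} (see also \cite{CoDe21}), and the transfer to involutions made by Clausen and Tent \cite{ClTe21} for Frobenius groups. We add two ingredients. For part (1), it is a Galois-theoretic argument: the commutator of a nonabelian Borel subgroup provides an infinite family of finite covers, which we play against finiteness of Morley degree. For parts (2) and (3), it is a strict concavity property of the ranks of powers of a conjugacy class.

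\section{Background}

General references are \cite{BoNe94} and \cite{ABC08}. We freely use Zilber's Field Theorem, torsion lifting, and the basic theory of connected nilpotent and soluble groups \cite[Chapters 6 and 9]{BoNe94}. Subgroups called connected are understood to be definable. We write $d(X)$ for the definable hull of $X$, and $F^\circ(H)$ for the connected Fitting subgroup of $H$. A \emph{$p$-unipotent} group is a connected nilpotent $p$-group of bounded exponent. If $g$ swaps two points in a definable action, then $g\notin d(g^2)$, so $d(g)$ contains an involution.

\subsection{Types}
We work in a large saturated extension with imaginaries, which does not affect the theorem, and we name $\acl(\emptyset)$. The rank $\rk(a/A)$ is additive, and $\stp(a/A)$ is the type of $a$ over $\acl(A)$. We identify parallel stationary types and regard each as an imaginary element, its canonical base. If $a$ realises a stationary type $\ell$ independently from $A$ over $\ell$, then $\rk(a/A)\ge\rk\ell$, with equality exactly when $\ell\in\acl(A)$. If $b$ and $c$ are independent over $A$, then $\acl(Ab)\cap\acl(Ac)=\acl(A)$. A definable action induces an action on stationary types, with definable stabilisers. A connected group fixes every type of maximal rank in an invariant definable set.

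\subsection{Small groups and bad groups}

\begin{fact}[\cite{Ch79,Fr18,Wi16,DeWi18}]\label{f:small}
Let $H$ be connected.
\begin{enumerate}
\item If $\rk H=1$, then $H$ is divisible abelian or elementary abelian.
\item If $\rk H=2$, then $H$ is abelian, nilpotent of bounded exponent, or $K_+\rtimes K^\times$ modulo a finite centre.
\item If $H$ is nonsoluble of rank at most $4$, then it is $\pssl_2(K)$, a central product $\pssl_2(K)*R$ with $R$ connected of rank $1$, or a finite central extension of a simple group of rank $4$.
\item A simple group of rank $4$, respectively $5$, is bad, with proper definable subgroups of rank at most $1$, respectively $2$.
\end{enumerate}
\end{fact}

\begin{fact}[Hrushovski, see {\cite[Theorem 11.98]{BoNe94}}]\label{f:Hru}
In a simple group of rank greater than $3$, proper definable subgroups have corank at least $2$.
\end{fact}

\begin{fact}[{\cite[Theorem 13.3, Proposition 13.4]{BoNe94}, \cite{Wa17}}]\label{f:bad}
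A simple bad group $G$ has no involutions and no definable automorphisms of order $2$. Its Borel subgroups are conjugate and self-normalising, intersect pairwise trivially, and cover $G$. Every proper definable subgroup lies in one of them. If a Borel subgroup $B$ is abelian, then $\rk G>2\rk B+1$.
\end{fact}

An infinite field of finite Morley rank has no definable automorphism of order $2$. Hence definable involutive automorphisms of $\pssl_2(K)$ are inner. Here is another standard consequence.

\begin{lemma}\label{l:field}
Let $D$ be connected, soluble, and nonnilpotent, and let $\tau$ be a definable involutive automorphism inverting $D/F^\circ(D)$. Then $F^\circ(D)$ has a $D\langle\tau\rangle$-invariant section $UU^\tau$ with $U\cap U^\tau$ finite, where $U\cong K_+$ is $D$-invariant and $D/C_D(U)$ is an infinite subgroup of $K^\times$.
\end{lemma}
\begin{proof}
Take a $D\langle\tau\rangle$-minimal section of $F^\circ(D)$ not centralised by $D$, and a $D$-minimal subgroup $U$ of it. The Field Theorem gives $K$. If $\tau$ normalised $U$, it would induce an automorphism of order $2$ on $K$.
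\end{proof}

\subsection{Torsion and involutions}
A simple group of finite Morley rank with an infinite elementary abelian $2$-subgroup is algebraic \cite{ABC08}. In the remaining case we have the following tools.

\begin{fact}[\cite{BoNe94,Ch05,AB08,BuCh09}]\label{f:tori}
Let $H$ be a group of finite Morley rank with no infinite elementary abelian $2$-subgroup. Then $H$ has finitely many classes of involutions. If $H$ is connected, the following also hold.
\begin{enumerate}
\item Every $2$-element lies in a $2$-torus, the maximal $2$-tori are conjugate, and centralisers of $2$-tori are connected.
\item If $h\in H$ is generic, then $d(h)$ contains a maximal $2$-torus.
\item If $H$ is soluble, its Sylow $2$-subgroups are $2$-tori, and any $2$-torus of $F^\circ(H)$ is central in $H$.
\item If $h$ has finite order and $C^\circ(h)$ has no nontrivial $p$-unipotent subgroup for any prime $p$, then $h\in C^\circ(h)$.
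\end{enumerate}
\end{fact}

\begin{fact}[\cite{DeJa16}, see {\cite[\S1.1]{DeWi18}}]\label{f:DJ}
Let $G$ be an infinite simple group of finite Morley rank with involutions. Assume that $N^\circ(A)$ is soluble for all connected soluble $A\ne1$, and that $C^\circ(i)$ is soluble for all involutions $i$. Then one of the following holds:
\begin{itemize}
\item $G\cong\psl_2(K)$;
\item \textup{(\cibo$_1$, \cibo$_3$)} every $C(i)$ is a Borel subgroup;
\item \textup{(\cibo$_2$)} $G$ has Pr\"ufer $2$-rank $1$ and $2$-rank $2$, $\rk G=3\rk C(i)$, and $C^\circ(i)$ is an abelian Borel subgroup, inverted by every involution of $C(i)$ other than $i$.
\end{itemize}
\end{fact}

\begin{fact}[{\cite[Geometric Theorem]{DeWi20}}]\label{f:TI}
Let $G$ be a connected group of finite Morley rank with involutions but no infinite elementary abelian $2$-subgroup. Let $C<G$ be connected and of finite index in its normaliser, with distinct conjugates intersecting trivially. Then some product of two involutions lies in no conjugate of $C$.
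\end{fact}

\section{Two decreasing sequences}

\begin{setup}
Let $G$ be a simple group of Morley rank $n>3$.
\end{setup}

By simplicity, no nontrivial element fixes the generic points of an infinite transitive $G$-set, and no nontrivial subgroup commutes with its generic conjugates. The next two lemmas are of the same nature.

\begin{lemma}\label{l:stab}
Let $x,w\in G$ be independent, with $\stp(w)$ invariant under conjugation and not generic in $G$. If $\ell=\stp(x/xw)$ is algebraic over $x$, then $\rk\ell=0$. In particular, $\rk(xw)>\rk(w)$ whenever $\rk(x)>0$.
\end{lemma}
\begin{proof}
Let $x'$ realise $\ell$ independently from $x$ over $xw$. Then $x'^{-1}xw$ has the type of $w$. As $\ell\in\acl(x)$, the element $x'^{-1}x$ is independent from $w$, so it lies in the left stabiliser of $\stp(w)$. This stabiliser is a proper normal subgroup, so $x'=x$. For the last claim, $\rk\ell=\rk(x)+\rk(w)-\rk(xw)$, so $\rk(xw)=\rk(w)$ would give $\ell=\stp(x)$.
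\end{proof}

\begin{lemma}\label{l:hyper}
Let $\cK$ be a $\emptyset$-definable conjugacy class of rank $m>0$, and let $x\in\cK$ be generic. Let $a$ be a tuple of elements, subgroups, or types, such that conjugating $(x,a)$ by an independent generic element preserves its type. If $Y=\stp(x/a)$ has rank $m-1$, then $Y\notin\acl(x)$. Hence two independent realisations of $Y$ form a generic pair of $\cK\times\cK$.
\end{lemma}
\begin{proof}
Otherwise the imaginary element $Y$ has rank $1$, and so do its generic conjugates. Then its stabiliser under conjugation has corank at most $1$, and is $G$ by Fact~\ref{f:Hru}. But the only $G$-invariant type in $\cK$ is the generic one.
\end{proof}

\begin{definition}
A nonincreasing sequence of natural numbers is \emph{$m$-admissible} if it starts with $m$, has sum $n$, and repeats no value other than $m$ and $0$.
\end{definition}

Omitting zeros, the cases that we need are these.
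\[
\begin{array}{c|c|c|c}
 & m=2 & m=3 & m=4\\ \hline
n=6 & (2,2,2) & (3,3),\ (3,2,1) & (4,2)\\
n=7 & (2,2,2,1) & (3,3,1) & (4,3),\ (4,2,1)
\end{array}
\]
For $m\ge5$ and $n\le7$ there are at most two nonzero terms.

The first sequence comes from Borovik and Cherlin's work on primitive groups \cite{BoCh08}. We include the proof in the form we need.

\begin{lemma}[Orbit sequence]\label{l:orbits}
Let $G$ act definably and transitively on a set of rank $m>0$. Let $x_1,x_2,\dots$ be independent generic points, let $G_r$ be the stabiliser of $x_1,\dots,x_r$, and let $\rho_r=\rk(G_r\cdot x_{r+1})$. Then $(\rho_r)_{r\ge0}$ is $m$-admissible.
\end{lemma}
\begin{proof}
The sequence is nonincreasing, and $\rho_r=\rk G_r-\rk G_{r+1}$. If $\rho_r=0$, then $G_r^\circ=1$, so the sum is $n$.

Suppose $\rho_r=\rho_{r+1}>0$. For generic $x$, the orbits $G_r^\circ x$ and $G_{r+1}^\circ x$ have the same generic type $q_x$. Exchanging the points one at a time, we see that $q_x$ does not depend on $x_1,\dots,x_r$, so $q_{gx}=gq_x$. The elements $g$ that stabilise $q_x$ for $x$ generic over $g$ therefore form a normal subgroup. It contains $G_r^\circ\ne1$, so it is $G$. Thus $q_x$ is stabilised by the elements generic over $x$, hence by $G$, and $\rho_r=m$.
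\end{proof}

That the second sequence is nonincreasing is the analogue of an entropy inequality of Kaimanovich and Vershik \cite{KaVe83}. What matters here is strictness.

\begin{lemma}[Product sequence]\label{l:products}
Let $\cK$ be a $\emptyset$-definable conjugacy class of rank $m>0$. Let $y_1,y_2,\dots$ be independent generic elements of $\cK$, and put $w_r=y_1\cdots y_r$ and $\delta_r=\rk(w_{r+1})-\rk(w_r)$. Then $(\delta_r)_{r\ge0}$ is $m$-admissible.
\end{lemma}
\begin{proof}
Take a further independent generic $x\in\cK$. The type $\ell_r=\stp(x/xw_r)$ has rank $m-\delta_r$. Now $\stp(x/xw_r,y_{r+1})$ is parallel to $\ell_r$ and extends $\ell_{r+1}$. So $\delta_r\ge\delta_{r+1}$, with equality only if $\ell_r=\ell_{r+1}$. By Lemma~\ref{l:stab}, $\delta_r>0$ until $w_r$ is generic, so the sum is $n$.

Suppose $\delta_r=\delta_{r+1}>0$. The identity
\[w_{r+1}=y_2\cdots y_{r+1}\cdot y_1^{\,y_2\cdots y_{r+1}}\]
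is another expression of $w_{r+1}$ as a product of independent generic elements of $\cK$. Hence $\ell_r=\ell_{r+1}=\stp(x/xy_2\cdots y_{r+1})$. Iterating, we get $\ell_r=\stp(x/xy_{r+1}\cdots y_{2r})$. By independence $\ell_r\in\acl(x)$, and Lemma~\ref{l:stab} gives $\delta_r=m$.
\end{proof}

\begin{lemma}\label{l:quotients}
With $\cK$ as above, if $x,y\in\cK$ are independent and generic, then $\rk(x^{-1}y)\ge\min(n,m+2)$.
\end{lemma}
\begin{proof}
Otherwise $\rk(x^{-1}y)=m+1<n$ by Lemma~\ref{l:stab}, and $\ell=\stp(x/x^{-1}y)$ has rank $m-1$. Take a third independent generic $x_1\in\cK$ and put $w=yx_1^{-1}$, which also has rank $m+1$. By Lemma~\ref{l:stab}, $\stp(x/x^{-1}w)$ has rank at most $m-1$, so as before it equals $\ell$. Let $y'$ realise $\stp(y/w)$ independently from everything over $w$. Then also $\ell=\stp(x/x^{-1}y')$. By Lemma~\ref{l:hyper}, $x,y,y'$ are independent, so $\ell\in\acl(x)$. Lemma~\ref{l:stab} gives $m=1$, against Fact~\ref{f:Hru}.
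\end{proof}

\section{Killing the rank $2$ subgroups in rank $5$}

By Facts~\ref{f:small} and~\ref{f:bad}, part (1) of the theorem amounts to the following.

\begin{proposition}\label{p:five}
The Borel subgroups of a simple group of rank $5$ have rank $1$.
\end{proposition}

\begin{setup}
Let $G$ be simple of rank $5$, with a Borel subgroup $B$ of rank $2$.
\end{setup}

By Fact~\ref{f:bad}, $B$ is nilpotent and nonabelian. So $Z=Z^\circ(B)=B'$ and $V=B/Z$ have rank $1$. We write $V$ additively. Commutation induces an alternating pairing $V\times V\to Z$, and for generic $c\in V$ the homomorphism $[c,\cdot]$ is onto with finite kernel.

For $g\ne1$, let $B_g$ be the Borel subgroup containing $g$, and let $Z_g=Z^\circ(B_g)$. Then $C(g)\le B_g$. Call $g$ \emph{regular} if it is not central in $B_g$. In that case $C^\circ(g)=Z_g$ and $g^{B_g}=gZ_g$, and $g^G$ has rank $4$. Generic elements are regular. Call $g$ \emph{special} if $g\in Z_g$. Special elements have classes of rank $3$, and they form a set $S$ of rank $4$ and degree $1$.

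We shall show that replacing $x$ by $yx$ preserves the strong type of a generic pair $(x,y)$ over its commutator. We then contradict this using a plane inside $S$.

\subsection{Conjugacy classes}
Define $\pi\colon G\to V$ by $\pi(b^g)=bZ$ for $b\in B$ and $g\in G$. This is well defined, and two regular elements are conjugate exactly when they have the same image. In statements involving $\pi$, genericity and algebraicity are understood over $B$.

\begin{lemma}\label{l:classes}
Let $1\ne h\in G$.
\begin{enumerate}
\item If $\cK$ is a regular class, $\cK'$ is any class, and $v\in\cK$ is generic over $h,\cK,\cK'$, then $vh\notin\cK'$.
\item If $v\in G$ is generic, then $\pi$ has finite fibres on $vZ$.
\item If $v\in G$, $z\in Z$, and $x\in B$ are independent and generic, then $(\pi(v),\pi(vz),\pi(vx))$ has rank $3$ over $z,x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise right multiplication by $h$ sends the generic type of $\cK$ to that of $\cK'$, and so does right multiplication by any $h^g$. The right stabiliser of the first type is a proper normal subgroup, so $h^g=h$ for all $g$, which is absurd.

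(2) By (1), $\pi(vh)\notin\acl(h,\pi(v))$ whenever $v$ is generic over $h$. So $\pi(vz)\ne\pi(vzz')$ for independent generic $z,z'\in Z$. Thus $\pi$ is not generically constant on the strongly minimal set $vZ$.

(3) The first two coordinates are independent, as we just saw. Let $b\in B$ be generic over $v,z,x$. Then $v^b$ has the type of $v$ over $z,x$, and gives the same first two coordinates. However, $\pi(v^bx)=\pi(vx[x,b^{-1}])$ is not algebraic over $v,z,x$, by (2). So the third coordinate is not algebraic over $z$, $x$, and the first two.
\end{proof}

\subsection{A family of covers}
Each generic $c\in V$ gives a finite cover $[c,\cdot]\colon V\to Z$, and translation by $c$ is a deck transformation. The next lemma says that no extension independent from $c$ can detect this transformation.

\begin{lemma}\label{l:covers}
Let $A_0\subseteq A$ be algebraically closed sets over which $B$ is defined, and let $e$ be a finite tuple independent from $A$ over $A_0$. Let $\zeta\in Z\setminus A_0$ be definable over $A_0e$, let $c\in(V\cap A)\setminus A_0$, and let $a\in Z\cap A$. If $[c,\beta]=a\zeta$, then $\beta$ and $\beta+c$ have the same type over $Ae$.
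\end{lemma}
\begin{proof}
The solutions of $[c,\beta_0]=a$ lie in $A$, so after subtracting one we may assume $a=1$. The element $c$ is generic over $A_0e$. For any such $c$, the automorphisms fixing $\acl(A_0c)$ and $e$ act on the solutions of $[c,\beta]=\zeta$ as a group of translations $\Gamma_c\le\ker[c,\cdot]$. By independence and stationarity, it suffices to prove $c\in\Gamma_c$.

Take $c_1,c_2,\dots$ independent and generic over $A_0e$. Let $A^*=\acl(A_0c_1c_2\dots)$ and $V_r=V/\Gamma_{c_r}$, and choose $\beta_r\in V_r$ with $[c_r,\beta_r]=\zeta$. Each $\beta_r$ is definable over $A^*e$ and algebraic over $A^*\zeta$. Consider the Galois group of $\acl(A^*\zeta)$ over $A^*\zeta$. The stabiliser of $\stp(e/A^*\zeta)$ in this group has finite index, as Morley degree is finite, and it fixes every $\beta_r$. So two of the $\beta_r$, say $\beta_1$ and $\beta_2$, have the same stabiliser. They are interdefinable over $A^*\zeta$, and hence over $A^*$.

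The pair $(\beta_1,\beta_2)$ lies in the rank $1$ group
\[J=\{(v_1,v_2)\in V_1\times V_2 : [c_1,v_1]=[c_2,v_2]\},\]
and it is generic over $A^*$ in a coset of $J^\circ$. By interdefinability, $J^\circ$ is the graph of an isomorphism. It follows that for every $c$ generic over $A_0ec_1$ there is a definable homomorphism $\varphi_c\colon V\to V_1$ with kernel $\Gamma_c$ such that
\[[c_1,\varphi_c(v)]=[c,v]\quad\text{for all }v\in V.\]

This identity determines $\varphi_c$, since $V$ is connected and $[c_1,\cdot]$ has finite kernel. Hence $\varphi_{c\pm c'}=\varphi_c\pm\varphi_{c'}$ for independent generic $c,c'$. Moreover $\varphi_c(c)$ lies in that finite kernel, so it takes the same value $\kappa$ for all generic $c$. Then
\[2\kappa=\varphi_{c+c'}(c+c')+\varphi_{c-c'}(c-c')=2\varphi_c(c)+2\varphi_{c'}(c')=4\kappa.\]
As there are no involutions, $\kappa=0$. That is, $c\in\Gamma_c$.
\end{proof}

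\subsection{Twisting a generic pair}

\begin{lemma}\label{l:twist}
Let $(x,y)$ be generic in $G\times G$, and let $g=[x,y]$. Then $g$ is generic, and $(x,y)$, $(x,xy)$, and $(yx,y)$ have the same strong type over $g$.
\end{lemma}
\begin{proof}
Lemma~\ref{l:stab}, applied over $x^G$ to $x^{-1}$ and $x^y$, shows that $g$ is generic. By symmetry we need only treat $(x,xy)$. Let $(x',y')$ realise $\stp(x,y/g)$ independently from $(x,y)$ over $g$, so that $\rk(x,y,x',y')=15$. It is enough to show that $(x,y,x',y')$ and $(x,xy,x',y')$ have the same type.

\smallskip\noindent\emph{Step 1: ranks.}
Put $u=x'x^{-1}\ne1$ and $u'=yuy^{-1}$. We have
\begin{equation}\label{e:conj}
ux^y=x'g=x'^{\,y'},
\end{equation}
so $u'x$ is conjugate to $x'=ux$. As $\rk(y'/x',g)\le1$, we have $\rk(x,x',y)\ge14$. By \eqref{e:conj} and Lemma~\ref{l:classes}(1), $y$ is not generic over $x,x'$. So $(x,u)$ is a generic pair. Then $\rk(y/u,u')\le1$, whence $\rk(x,u,u')\ge13$. By Lemma~\ref{l:classes}(1) again, each of $u,u'$ has rank at most $3$ over $x$ and the other. Therefore $\rk(x,u,u')=13$, and $(x,u')$ is a generic pair too.

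From now on take $B=B_x$, and name the algebraic closure of its canonical parameter, which has rank $3$. Then $\rk(x,y,x',y')=12$, and the triple $(x,u,u')$ has the following properties:
\begin{itemize}
\item[$(*)$] it has rank $10$; both $(x,u)$ and $(x,u')$ are generic in $B\times G$; and $\pi(u)=\pi(u')$ and $\pi(ux)=\pi(u'x)$.
\end{itemize}

\smallskip\noindent\emph{Step 2: two consequences of $(*)$.}
We claim that $u'$ is generic in $u^G$ over $u$. If not, then $\rk(u'/u)=3$ and $x$ is generic in $B$ over $u,u'$. Let $z\in Z$ and $x_1\in B$ be independent and generic over $x,u,u'$. The elements $x$, $xz$, and $xx_1$ all have the same type over $u,u'$. So $\pi(u'x)$, $\pi(u'xz)$, and $\pi(u'xx_1)$ are definable over $u,x,z,x_1$. Lemma~\ref{l:classes}(3), applied to $v=u'x$, now gives $\rk(u'/u)\le2$, a contradiction.

By the claim and Lemma~\ref{l:classes}(1),
\begin{equation}\label{e:differ}
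\pi(uz)\ne\pi(u'z)\quad\text{for $z\in Z$ generic over $u,u'$.}
\end{equation}
The triple $(x^{-1},ux,u'x)$ also satisfies $(*)$, so $\pi(uxz)\ne\pi(u'xz)$ for generic $z$. Thus $x$ is not generic in $xZ$ over $u,u',\pi(x)$. Since $\rk(x/u,u')=1$, we conclude that
\begin{equation}\label{e:free}
c:=\pi(x)\notin\acl(u,u').
\end{equation}

\smallskip\noindent\emph{Step 3: applying Lemma~\ref{l:covers}.}
Let $b\in B$ and $z,\tilde z\in Z$ be independent and generic over $x,y,x',y'$. Put
\[h=y^{-1}b,\quad w=y'h,\quad \tilde u=u^h=u'^{\,b},\quad \lambda=uz^{-1},\quad \tilde\lambda=\tilde u\tilde z^{-1},\]
and
\[A_0=\acl(\lambda,\tilde\lambda),\qquad A=\acl(\lambda,\tilde\lambda,x',w),\qquad e=(u,h).\]
By \eqref{e:conj}, $x'^{\,w}=\tilde ux^b$. So $A$ contains $\lambda^{-1}x'=zx$ and $\tilde\lambda^{-1}x'^{\,w}=\tilde zx^b$. Hence it contains $c$ and $a=(zx)^{-1}\tilde zx^b\in Z$. The element $\zeta=z\tilde z^{-1}$ is definable over $A_0e$, and
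\[[x,b]=a\zeta.\]

We have three bounds.
\begin{itemize}
\item $\rk(A)\le13$. Indeed $A$ is algebraic over $x'$, $w$, and the pair $(zx,\tilde zx^b)$, whose entries lie in a common coset of $Z$ in $B$.
\item $\rk(e/A_0)\le2$. Indeed $u\in\lambda Z$; the element $\tilde u\in\tilde\lambda Z$ is algebraic over $\tilde\lambda,u$ by Lemma~\ref{l:classes}(2); and $\rk(h/u,\tilde u)\le1$.
\item $\rk(b/Ae)\le1$. Indeed $bZ$ is algebraic over $c$ and $a\zeta$.
\end{itemize}
The tuple $(x,y,x',y',b,z,\tilde z)$ has rank $16$ and is definable over $Aeb$. So all three bounds are attained, and $\rk(e/A)=2$. It follows that $e$ is independent from $A$ over $A_0$, that $z$ is generic over $A_0$, and that $b$ is generic in $bZ$ over $\acl(Ae)$.

By \eqref{e:free}, $c\notin A_0$. Suppose $\zeta\in A_0$. Then the equation $\pi(\lambda z)=\pi(\tilde\lambda\zeta^{-1}z)$ remains true when $z$ is replaced by $zz_1$, with $z_1\in Z$ generic over everything. This gives $\pi(uz_1)=\pi(\tilde uz_1)=\pi(u'z_1)$, against \eqref{e:differ}. So $\zeta\notin A_0$.

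By Lemma~\ref{l:covers}, the cosets $bZ$ and $xbZ$ have the same type over $Ae$. Hence so do their generic elements $b$ and $xb$. Now $x$, $x'$, $y'$, and $h$ are definable over $Ae$, and $y=bh^{-1}$. So $y$ and $xy$ have the same type over $x,x',y'$.
\end{proof}

\subsection{A plane of special elements}
The parameters named in the last proof are now dropped. We use the following case of Lemma~\ref{l:stab}: if $H$ is an infinite definable subgroup, and $h\in H$ and $s\in S$ are independent and generic over given parameters, then $hs$ is generic in $G$ over them.

\begin{proof}[Proof of Proposition~\ref{p:five}]
Let $x\in S$ and $y\in G$ be independent and generic, and let $g=[x,y]$. Let $z\in Z_y$ be generic over $x,y$. Then $(zx,y)$ is a generic pair of $G\times G$ with commutator $g$, so $g$ is generic. As $\rk(x,g)=\rk(x,x^y)=7$, the type $Y=\stp(x/g)$ has rank $2$.

\smallskip\noindent\emph{Claim. If $x_1,x_2$ are independent realisations of $Y$, then exactly one $s\in G$ satisfies $[x_1,s]=[x_2,s]=g$, and it is special.}

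By stationarity it is enough to exhibit one such pair. Take independent generic $x_1,s\in S$. For generic $b\in B_{x_1}$, the element $bs$ is generic over $x_1$, and $[x_1,bs]=[x_1,s]$. So after applying an automorphism we may assume that $[x_1,s]=g$ and that $x_1$ realises $Y$. By symmetry $\rk(s,g)=7$, so $\rk(x_1/s,g)=1$.

Let $x_2$ realise $\stp(x_1/s,g)$ independently from $x_1$, so that $\rk(x_1,x_2,s)=9$. The element $u=x_2x_1^{-1}\ne1$ commutes with $s$, so $s\in Z_u$. Hence $\rk(x_1,x_2)=8$. Thus $x_1$ and $x_2$ lie in distinct Borel subgroups, so $C(x_1,x_2)=1$ and $s$ is unique. Then $\rk(x_1,x_2,g)=9$, which says that $x_1$ and $x_2$ are independent over $g$. This proves the claim.

\smallskip
By Lemma~\ref{l:twist}, some automorphism fixes $\acl(g)$ and $y$ and sends $zx$ to $yzx$. Let $x'$ be the image of $x$. Then $x'$ realises $Y$, $[x',y]=g$, and $v=x'x^{-1}\in yZ_y$. So $y\in vZ_v$ has rank at most $1$ over $x,x'$. Since $\rk(x,y)=9$, we get $\rk(x,x')=8$. As before, $y$ is definable over $x,x',g$, so $\rk(x,x',g)=9$ and $x,x'$ are independent over $g$. By the claim, the generic element $y$ is special, a contradiction.
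\end{proof}

\section{Involutions in ranks $6$ and $7$}

This section is devoted to the following.

\begin{proposition}\label{p:odd}
A simple group of rank $6$ or $7$ with an involution is algebraic.
\end{proposition}

\begin{setup}
Let $G$ be a counterexample, of rank $n$. By \cite{ABC08}, Fact~\ref{f:tori} applies to $G$ and its sections. Let $I$ be any class of involutions, with rank $m$, orbit sequence $(\rho_r)$, and product sequence $(\delta_r)$. Let $i,j\in I$ be independent and generic, and put $t=ij$.
\end{setup}

Note that $t^2\ne1$. The involutions inverting $t$ form finitely many $C^\circ(t)$-classes. So $\stp(i/t)$ is the generic type of $i^{C^\circ(t)}$. Its rank is $m-\delta_1$.

\subsection{Subgroups of corank $2$}

\begin{lemma}\label{l:m2}
We have $m\ge3$.
\end{lemma}
\begin{proof}
Otherwise $m=2$. By the table, a product $g$ of $n-3$ independent generic elements of $I$ is generic, and the tuple of factors has finite centraliser. So $\rk C(g)\le2(n-3)-n\le1$. The hull of a maximal $2$-torus therefore has rank $1$, and every connected subgroup with an involution contains a maximal $2$-torus of $G$.

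Since $\rho_2=2$, the group $D=C^\circ(i,j)$ has a generic orbit on $I$. The involution $i$ commutes with $D$, so it preserves this orbit, and it moves some point $k$ of it. An element of $D$ sending $k$ to $k^i$ swaps these two points. So $D$ has an involution, and hence contains a maximal $2$-torus of $C^\circ(i)$. Every such torus contains $i$. Thus $i$ commutes with $j$, a contradiction.
\end{proof}

\begin{corollary}\label{c:centralisers}
The centraliser of a nontrivial connected subgroup has corank at least $3$.
\end{corollary}
\begin{proof}
Otherwise some connected $H$ of corank $2$ has $R=Z^\circ(H)\ne1$. Let $g$ be generic. By the table, $D=(H\cap H^g)^\circ$ has a generic orbit on $G/H$. The group $E=C^\circ(D)$ acts freely on this orbit, so $\rk E\le2$. It contains $R$ and $R^g$, which do not commute and so have rank $1$. If one of them were normal in $E$, then by symmetry both would be, and they would commute. Hence $E$ is $K_+\rtimes K^\times$ modulo a finite centre, and $R$ covers $K^\times$. So $R$ contains an involution, against Lemma~\ref{l:m2}.
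\end{proof}

\begin{lemma}\label{l:Q}
Let $N<G$ be connected and normalised by an involution $v$. Put $Q=[N,v]$, and let $v'\in v^N$ be generic over $v$ and $N$. Then $vv'$ maps to a generic element of $Q/Q'$. If $d(vv')$ contains no nontrivial $2$-torus, then $Q$ is nilpotent.
\end{lemma}
\begin{proof}
The connected group $N$ fixes each of the finitely many $Q$-classes of involutions in $vQ$. So $v^N=v^Q$ and $Q=[Q,v]$. Thus $v$ inverts $Q/Q'$, which gives the first claim. Assume now that $d(vv')$ has no nontrivial $2$-torus. Then $Q/Q'$ has no involutions.

Suppose $Q$ is nonsoluble, and let $\bar Q$ be its quotient by the soluble radical. As $\rk Q\le5$, the socle of $\bar Q$ is simple. If the socle is bad, then $v$ centralises it, and hence centralises $\bar Q=[\bar Q,v]$, which is absurd. Otherwise $\bar Q=\psl_2(K)$, and $v$ acts as an inner involution. Then $vv'$ maps to a conjugate of a generic element of $\bar Q$, and lifting torsion contradicts our assumption.

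So $Q$ is soluble. If it is not nilpotent, apply Lemma~\ref{l:field}. The infinite subgroup $Q/C_Q(U)$ of $K^\times$ has no involution, so $\rk K\ge2$. This forces $\rk F^\circ(Q)=4$ and $\rk Q=5$, and $Q$ has no involutions. But by the table, $Q$ is generically $2$-transitive on $G/Q$, so one of its elements swaps two points.
\end{proof}

\subsection{Classes of rank $3$ in rank $7$: unipotence}

\begin{lemma}\label{l:m3}
If $n=7$, then $m\ge4$.
\end{lemma}
\begin{proof}
Suppose $m=3$. Both sequences are $(3,3,1)$. So $G$ is generically $2$-transitive on $I$, the group $M=C^\circ(i,j)$ has rank $1$, the pair $(i,j)$ is algebraic over $t$, and $C^\circ(t)=M$. Since $i$ both inverts and centralises $d(t)^\circ$, the order of $t$ is finite. As $t\notin M$, Fact~\ref{f:tori}(4) shows that $M$ is $p$-unipotent for some odd prime $p$.

The group $H=C^\circ(i)$ has rank $4$ and contains $i$, so it is soluble or of the form $\pssl_2(K)*R$. As $j^H$ is generic, $M$ contains no nontrivial normal subgroup of $H$. In both cases $Z_i=Z^\circ(F^\circ(H))$ is nontrivial and centralises $M$, and $Z_i\not\le M$. Define $Z_j$ likewise; it does not commute with $Z_i$. Put $N=N^\circ(M)$ and $\Phi=I\cap C(M)$, so that $\rk\Phi\le2$.

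\smallskip\noindent\emph{Case 1: $\rk\Phi\le1$.}
The orbits $i^N$ and $j^N$ lie in $\Phi$. So $N_i=N_H^\circ(M)$ has rank $2$ and equals $MZ_i$, and $N=\langle N_i,N_j\rangle$ is nonabelian of rank $3$.

We claim that $N_i$ is $p$-unipotent and that $N_H^\circ(N_i)>N_i$. If $H$ is soluble, this follows from the normaliser condition in its largest $p$-unipotent subgroup. Suppose $H=\pssl_2(K)*R$. Then $M$ is not contained in $\pssl_2(K)$, as otherwise it would be a root group and $N_i$ would have rank $3$. So $R$ is $p$-unipotent, and $N_i$ is the product of $R$ and a root group. The claim follows.

The soluble group $N$ is thus $p$-unipotent, so $M\le Z(N)$ and $N_i\trianglelefteq N$. Let $P=N^\circ(N_i)$. As $i^P\subseteq\Phi$, the orbits $i^P$ and $i^N$ have the same generic type. Hence $[P,i]=[N,i]$, each being the least definable subgroup with a coset containing that type. So $P$ normalises $N=N_i[N,i]$. By the claim, $P$ does not normalise $M$, so the $P$-conjugates of $M$ generate $N_i$. Then $Z_i\le N_i\le Z(N)$ commutes with $Z_j$, a contradiction.

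\smallskip\noindent\emph{Case 2: $\rk\Phi=2$.}
Take two independent realisations of a rank $2$ type of $\Phi$, and conjugate them and $M$ by an independent generic element. By Lemma~\ref{l:hyper} they now form a generic pair, so we may assume that they are $i$ and $j$. Then $\rk(i,j/M)=4$, so the conjugates of $M$ form a set of rank $2$, and $\rk N=5$. Moreover $j$ is generic in $i^N$ over $i,M$.

By Lemma~\ref{l:Q}, $Q=[N,i]$ is nilpotent and a generic element of $Q/Q'$ has finite order. So $Q$ has bounded exponent and no involutions. It contains $t$, and $\rk(t/M)=4$. On the other hand, $N$ is generically $2$-transitive on $G/N$, so it has an involution. Thus $\rk Q=4$, and $N/Q$ is divisible of rank $1$.

For generic $g$, the group $N\cap N^g$ has rank $3$. So $(Q\cap N^g)^\circ$ has rank at least $2$. Having bounded exponent, it lies in $Q^g$. But the orbit sequence of $G/Q$ is $(3,3,1)$, so $\rk(Q\cap Q^g)=1$.
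\end{proof}

\subsection{Inverting a torus: Fr\'econ's planes}

\begin{lemma}\label{l:invert}
The group $d(t)$ contains a nontrivial $2$-torus.
\end{lemma}
\begin{proof}
Suppose not. Then $t$ is not generic, so $\delta_2>0$. By Lemmas~\ref{l:m2} and~\ref{l:m3}, the product sequence is $(m,2,1)$, with $m=n-3$. Let $k\in I$ be generic over $i,j$. Then $\sigma=ijk$ is generic in $G$, and $X=\stp(i/\sigma)$ has rank $m-1$. The types $L=\stp(i/ij)$ and $L'=\stp(j/jk)$ have rank $m-2>0$. By Lemma~\ref{l:stab}, $L\notin\acl(i)$ and $L'\notin\acl(j)$.

\smallskip\noindent\emph{Step 1: $L\notin\acl(i,\sigma)$.}
Suppose $L\in\acl(i,\sigma)=\acl(i,jk)$. Let $j'$ realise $L'$ independently from $i,j,k$. Then $j'$ realises $Y=\stp(j/i,L)$, which has rank at most $m-1$ because $L\in\acl(i,j)\setminus\acl(i)$. But $\rk(j'/i,j)=\rk(j'/j)\ge m-1$, because $L'\notin\acl(j)$. So $Y=\stp(j'/j)$ has rank $m-1$ and is algebraic over $j$, against Lemma~\ref{l:hyper}.

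\smallskip\noindent\emph{Step 2: realisations of $X$ stabilise $X$.}
Let $i'$ realise $L$ independently from $i,j,k$. It realises $X$, and $\rk(i'/i,\sigma)\ge m-1$ by Step 1. So $i$ and $i'$ are independent realisations of $X$. Now $i'$ inverts $t$ and belongs to $i^{C^\circ(t)}$, so it preserves this orbit. Hence $i^{i'}$ realises $L$ over $\acl(t,k)$, and therefore realises $X$. It has rank $m-1$ over $\sigma,i'$, so $X^{i'}=X$.

Let $N<G$ be the connected stabiliser of $X$ under conjugation. The full stabiliser has finitely many $N$-classes of involutions, so $X$ is the generic type of $i^N$.

\smallskip\noindent\emph{Step 3: three independent realisations $i,i',i''$ of $X$ form a generic triple.}
By Lemma~\ref{l:hyper}, the pair $(i,i')$ is generic. It remains to see that $X\notin\acl(i,i')$. Otherwise, as $(i,i')$ is independent from $\sigma$ over $t$, we get $X\in\acl(t)\subseteq\acl(i,j)$. The triple $(i,k,j^k)$ is also generic with product $\sigma$, so likewise $X\in\acl(i,k)$. Hence $X\in\acl(i)$, against Lemma~\ref{l:hyper}.

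\smallskip
By Lemma~\ref{l:Q}, $Q=[N,i]$ is nilpotent. The element $\sigma'=ii'i''\in iQ$ is generic in $G$, so $d(\sigma')$ contains a $2$-torus $T\ne1$. This torus lies in $Q$, where it is central. So $T$ commutes with the coset $\sigma'Q$, which contains $i$, $i'$, and $i''$. But $\rho_3=0$ by the table, so $C(i,i',i'')$ is finite.
\end{proof}

\begin{corollary}\label{c:soluble}
For every involution $v$, the group $C^\circ(v)$ is soluble of rank at most $3$.
\end{corollary}
\begin{proof}
The bound comes from Lemmas~\ref{l:m2} and~\ref{l:m3}. If $C^\circ(v)$ is nonsoluble, it is $\ssl_2(K)$, since it contains $v$. Then the Pr\"ufer $2$-rank is $1$, and all involutions are conjugate. By Lemma~\ref{l:invert}, some involution $w\ne v$ commutes with $v$. It induces an inner automorphism on $\ssl_2(K)$, so it centralises a $2$-torus $T\ni v$. As $C(T)$ is connected, $w\in\ssl_2(K)$, which has only one involution.
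\end{proof}

\subsection{Killing rank $7$: a four-group}

\begin{lemma}\label{l:seven}
We have $n\ne7$.
\end{lemma}
\begin{proof}
Suppose $n=7$. Let $T\ne1$ be a $2$-torus of $d(t)$, and let $k\in T$ be an involution. Then $k\in\acl(t)$ commutes with $i$ and $j$. Write $D_v=C^\circ(v)$. Let $c=\rk D_k\le3$ and $a=\rk i^{D_k}$. We may assume $a\ge\rk j^{D_k}$. Computing $\rk(i,j,k)$ gives
\[8\le2m\le7-c+2a.\]

Suppose $a=c$. Then $C(i,k)$ is finite, so $i$ inverts $D_k$ and $k$ inverts $D_i$. Being abelian, both groups are centralisers of maximal $2$-tori, so $m=7-c$. The inequality forces $c=3$ and $m=4$. Also $t\in C(T)=D_k$, so $m-\delta_1\ge3$, against the table. Hence $a<c$, which forces $c=3$, $a=2$, and $m=4$. So $D_i$ and $D_k$ have rank $3$, and $W=C^\circ(i,k)$ has rank $1$.

The group $W$ has no involutions. Otherwise it contains a $2$-torus $T_0\ne1$, and $C(T_0)$ is connected and soluble. Then $i$ and $k$ lie in a common $2$-torus, so $i\in D_k$. This makes $T\langle i\rangle$ a nonabelian $2$-subgroup of $D_k$, against Fact~\ref{f:tori}(3).

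Let $(D,\tau)$ be $(D_k,i)$ or $(D_i,k)$. Let $\Theta$ be the hull of a $\tau$-invariant maximal $2$-torus of $D$. As $W$ has no involutions, $\tau$ inverts $\Theta$.

If $D$ is nilpotent, then $W$ is central in $D$. This is clear if $D=W\Theta$. Otherwise $\rk\Theta=1$ and $[W,D]\le\Theta$. For $d\in D$, the homomorphism $[\cdot,d]\colon W\to\Theta$ cannot be onto, so it is trivial. Now $D_iD_k$ has rank $5$, so by Corollary~\ref{c:centralisers}, $W$ is not central in both $D_i$ and $D_k$.

We may therefore take $D$ nonnilpotent. Then $F=F^\circ(D)$ has rank $2$. Suppose $\tau$ centralises $D/F$. Then $\Theta\le F$ is central in $D$, and $D/F$ has no involutions. Yet $D/F$ acts nontrivially on the rank $1$ group $F/\Theta$, which the Field Theorem forbids. So $\tau$ inverts $D/F$. By Lemma~\ref{l:field}, $F$ is abelian without involutions, $W\le F$, and $D/F$ is isogenous to $K^\times$. In particular, $G$ has Pr\"ufer $2$-rank $1$.

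Let $E=\langle i,k\rangle$. Elements of order $4$ in the inverted $2$-tori of $D_i$ and $D_k$ induce two distinct transpositions on $E\setminus\{1\}$. So $N(E)$ permutes the three involutions $v\in E$ transitively. For each of them, $F_v=F^\circ(D_v)$ is abelian of rank $2$, and it is the connected centraliser of $W$ in $D_v$. Put $N=C^\circ(W)$, which has rank at most $4$. Then $C^\circ_{N/W}(v)=F_v/W$ has no involutions, and is inverted by the other two involutions of $E$.

It follows that $N/W$ is not $\pssl_2(K)$, so it is soluble. The last nontrivial term of its derived series is abelian and $E$-invariant, so it contains some $F_v/W$, and by symmetry all three. Thus $\rk N=4$, and $N/W$ is the direct product of the groups $F_v/W$. Commutation is bilinear from $N/W$ to $W$. Since $k$ inverts $F_i/W$ and centralises $F_k$ and $W$, we get $[F_i,F_k]=1$. So $N$ is abelian. But the orbit sequence of $G/N$ is $(3,3,1)$, so $N$ has a generic orbit with nontrivial point stabiliser. This stabiliser fixes the whole orbit, a contradiction.
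\end{proof}

\subsection{Killing rank $6$: disjoint lines}
Now $n=6$. By Corollary~\ref{c:centralisers}, $G$ has no subgroup $\pssl_2(K)*R$ of rank $4$. So by Fact~\ref{f:small}, a proper nonsoluble connected subgroup has no infinite soluble normal subgroup and no abelian subgroup of rank $2$. Thus Fact~\ref{f:DJ} applies. By Lemma~\ref{l:invert}, the centraliser of some involution has a nonabelian $2$-subgroup, so it is not a Borel subgroup. Hence $G$ is of type \cibo$_2$, and its involutions form one class $I$, of rank $4$.

For $p\in I$, put $C_p=C^\circ(p)$. It is an abelian Borel subgroup of rank $2$, so it is maximal among proper connected subgroups. Hence $C^\circ(c)=C_p$ for $1\ne c\in C_p$, and distinct $C_p$ intersect trivially and generate $G$. The finite group $C(p)/C_p$ acts faithfully on the $2$-torus of $C_p$, so it has order $2$. Thus $C(p)=C_p\sqcup p^\perp$, where $p^\perp$ is a coset consisting of involutions. By Lemma~\ref{l:invert}, $p^\perp$ meets $q^\perp$ when $(p,q)$ is generic.

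Call an element \emph{semisimple} if it lies in some $C_p$. Generic elements are semisimple, and so is anything that commutes with a nontrivial semisimple element. For $x\ne1$, let $A(x)=C_p$ if $x\in C_p$, and let $A(x)=C(x)$ if $x$ is not semisimple. Define the \emph{line} of $x$ to be
\[\lambda(x)=\{w\in I: xw\in I\}.\]
If $x\in C_p$, then $\lambda(x)=p^\perp$. If $x$ is not semisimple, any $w\in\lambda(x)$ acts on $C(x)$ without nontrivial fixed points, and so inverts it. In both cases a nonempty line is a coset of the abelian group $A(x)$, and $\lambda(x')=\lambda(x)$ for $1\ne x'\in A(x)$. In particular, two distinct lines share at most one point. Finally, the identity $y=(x^{-1}w)(wxy)$ shows that
\begin{equation}\label{e:lines}
\text{if $\lambda(x)$ meets $\lambda(xy)$, then $\lambda(x)$ meets $\lambda(y)$,}
\end{equation}
whenever $x$, $y$, and $xy$ are nontrivial. The same holds with $yx$ in place of $xy$.

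\begin{lemma}\label{l:lines}
For every $x\ne1$, the group $A(x)$ is connected of rank $2$, and $\lambda(x)$ meets $p^\perp$ for $p$ generic over $x$.
\end{lemma}
\begin{proof}
We may assume that $x$ is not semisimple. Suppose $\rk C(x)\ge3$. Then for generic $w\in I$, the coset $C(x)w$ contains another involution $vw$. So $w$ inverts $C(v)$, which contains $x$. Products of two generic involutions then centralise $x$, which is absurd. Hence $\rk C(x)\le2$ and $\rk x^G\ge4$.

Name the class $x^G$, and assume by conjugating that $x$ is generic in it. Let $p$ be generic over $x$, and let $e=\rk(C_px\cap x^G)$. Distinct cosets $C_qx$ meet only in $x$, so $\rk x^G\ge4+e$. For generic $c\in C_p$, we get
\[\rk(cx/p)\ge2+\rk x^G-e\ge6.\]
So $cx\in C_q$ with $q$ generic over $p$. Thus $\lambda(c)$ meets $\lambda(cx)$, and by \eqref{e:lines}, $p^\perp$ meets $\lambda(x)$. It follows that $4\le\rk\lambda(x)+2$, so $\rk C(x)=2$.

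Take $w$ generic in any coset of $C^\circ(x)$ inside $\lambda(x)$, and then $p$ generic in $w^\perp$. As $w$ is the only common point of $p^\perp$ and $\lambda(x)$, the involution $p$ is generic over $x$. So a generic $p^\perp$ meets every such coset. Since it meets $\lambda(x)$ only once, $C(x)$ is connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:odd}]
By Fact~\ref{f:TI}, there are $p_1,p_2\in I$ whose product is not semisimple. Then $p_1^\perp\cap p_2^\perp=\emptyset$. Name $p_1,p_2$ and their algebraic closure. Let $x=c_1c_2$, where $c_1\in C_{p_1}$ and $c_2\in C_{p_2}$ are independent and generic. Then $\rk(x)=4$, and by \eqref{e:lines}, $\lambda(x)$ meets neither $p_1^\perp$ nor $p_2^\perp$. Let $r$ be the rank of the canonical parameter of $\lambda(x)$, which is interdefinable with that of $A(x)$.

Suppose $r\le2$. Then $x$ is generic in the connected group $A(x)$, so $x$ and $x^{-1}$ have the same type. The left stabiliser of this type contains both $C_{p_1}$ and $C_{p_2}$, so it is $G$. This contradicts $\rk(x)=4$.

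Suppose $r\ge3$. The nonsemisimple elements form a nongeneric set, so their lines form a family of rank at most $3$. Hence the family of all lines missing $p_1^\perp$ has rank at most $3$. The type of $\lambda(x)$ has maximal rank in this family, so it is fixed by $C_{p_1}$. Likewise it is fixed by $C_{p_2}$, and so by $G$. Then generic conjugates of $\lambda(x)$ miss $p_1^\perp$, against Lemma~\ref{l:lines}.
\end{proof}

\section{The degenerate case}

A simple algebraic group over $K$ has Morley rank $\dim G\cdot\rk K$, and its dimension is $3$ or at least $8$. So the only one of rank $6$ or $7$ is $\psl_2(K)$ with $\rk K=2$. In view of Proposition~\ref{p:odd}, the following completes the proof of the theorem.

\begin{proposition}
Let $G$ be simple of rank $n\in\{6,7\}$, without involutions. Its proper connected subgroups are soluble of rank at most $3$. If $n=6$, they are nilpotent of rank at most $2$.
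\end{proposition}
\begin{proof}
No action of $G$ on an infinite set is generically $2$-transitive, so $\rho_1<\rho_0$ in every orbit sequence. By the table, proper definable subgroups have rank at most $3$. By Fact~\ref{f:small}, the connected ones are soluble, and those of rank at most $2$ are nilpotent. It remains to refute the existence of a connected $H$ of rank $3$ when $n=6$. The orbit sequence of $G/H$ is $(3,2,1)$, so $T=(H\cap H^g)^\circ$ has rank $1$ for generic $g$.

\smallskip\noindent\emph{Step 1: the structure of $H$.}
Suppose $H$ is nilpotent. Then $N=N^\circ(T)$ meets each of $H$ and $H^g$ in rank at least $2$, so it has rank $3$. A connected soluble group without involutions centralises its normal sections of rank $1$, by the Field Theorem. So $N$ is nilpotent. A connected rank $2$ subgroup of $N\cap H$ is then normal in both, whence $N=H$. Likewise $N=H^g$, which is absurd.

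So no connected subgroup of rank $3$ is nilpotent. By the Field Theorem, $U=F^\circ(H)\cong K_+$ is $H$-minimal of rank $2$. It follows that $U$ is the only connected subgroup of $H$ of rank $2$, and that $H$ has no normal subgroup of rank $1$. The connected rank $1$ subgroups of $H$ not contained in $U$ are divisible Carter subgroups, and so are conjugate.

\smallskip\noindent\emph{Step 2: generic centralisers.}
If $T\le U$, then by symmetry $T\le U^g$, and $N^\circ(T)$ has rank $3$, against Step 1. So $T$ is a Carter subgroup of $H$ and of $H^g$. The Carter subgroups of $H$ form a family of rank $2$, while the conjugates of $H$ form one of rank $3$. So $T$ is a Carter subgroup of infinitely many conjugates of $H$, and $N(T)$ permutes these transitively. Hence $C=N^\circ(T)$ has rank $2$. It is abelian, as $T$ is divisible.

The additive group of a field of finite Morley rank has no proper nontrivial definable divisible subgroup. So by Step 1, $C$ is maximal among proper connected subgroups. It therefore has finite index in its normaliser and meets its distinct conjugates trivially. Consequently, every generic $x\in G$ lies in $C^\circ(x)$, which is a conjugate of $C$.

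\smallskip\noindent\emph{Step 3: Fr\'econ's argument.}
We follow \cite{Fr18,Wa17}. Let $(x,y)$ be a generic pair, and now put $g=[x,y]$. By Lemma~\ref{l:quotients} applied over $x^G$, the element $g$ is generic. So $X=\stp(x/g)$ has rank $4$, and $x$ is generic in $C^\circ(y)x$ over $g,y$. Let $u\in C^\circ(y)$ be generic. Then $x'=ux$ and $u^2x=x'x^{-1}x'$ realise $X$. As $C(x)\cap C^\circ(u)$ is finite, $y$ is algebraic over $g,x,u$. So $\rk(u/g,x)=4$, and $x,x'$ are independent over $g$.

Hence the reflection $v\mapsto x'v^{-1}x'$ stabilises $X$, and so does $v\mapsto xv^{-1}x$. Composing them, we find that
\[\Gamma=\{(a,b)\in G\times G: aXb^{-1}=X\}\]
contains $(u^{-1},u^x)$. Both projections of $\Gamma$ thus have rank at least $4$, so they are onto. As $X$ is not generic, $\Gamma$ is the graph of an automorphism $\alpha$ of $G$. Conjugation by $C^\circ(g)$ stabilises $X$, so $\alpha$ centralises $C^\circ(g)$. This group contains a conjugate of $u^{-1}$. Therefore $u^{-1}$ is conjugate to $\alpha(u^{-1})=u^x$. An element inverting $u$ produces an involution, which is the final contradiction.
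\end{proof}

\section{Reflections on the remaining cases}\label{s:reflections}

The Algebraicity Conjecture predicts that there is no simple group of rank $5$ at all, and we fall short of this. What survives is the configuration that also survives in rank $4$: a group partitioned by the conjugates of a self-normalising, strongly minimal subgroup. There, two successive multiplications by centralisers sweep out a set of rank only $2$ inside $\stp(x/[x,y])$, and there are no special elements to take over. So neither construction of a plane is available.

In rank $7$ we do not prove badness. We have not excluded a subgroup $K_+\rtimes T$, where $K$ has rank $2$ and $T<K^\times$ has rank $1$ and no involutions. In rank $8$, the product sequence $(4,3,1)$ becomes admissible for a class of involutions. It is the sequence of the hypothetical sharply $2$-transitive group of rank $8$ left open in \cite{ClTe21}.

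\end{document}
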